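\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Rank of the Fundamental Group via Evaluation]
{Rank of the Fundamental Group of a Function Space via the Evaluation Map}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Lupton and Smith that the rank of
$\pi_1(\map(X,Y;f))$ is the dimension of the first homology of the
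derivations along the Sullivan model of $f$. The evaluation map defines a
linear map from the dual generators of the minimal model of the function
space to this homology. Mapping in one circle shows that it is injective,
and mapping in a wedge of circles shows that it is surjective. The proof
uses no Postnikov induction, no explicit model of the function space and
no computation with products of loops. It applies unchanged to the higher
homotopy groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Gamma$ be a nilpotent group with lower central series
$\Gamma=\Gamma_0\supseteq\Gamma_1\supseteq\cdots$. Its \emph{rank} is the
sum of the dimensions of the vector spaces
$(\Gamma_i/\Gamma_{i+1})\otimes\Q$. For a map $f\colon X\to Y$, let
$\map(X,Y;f)$ be the path component of $f$ in the space of unbased maps
from $X$ to $Y$. When $X$ is a finite complex and $Y$ is nilpotent of
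finite type, the fundamental group of this component is nilpotent and
finitely generated. Our aim is a short proof of the known formula for its
rank.

The formula involves the complex $\Der(\M_Y,\M_X;\M_f)$ of derivations
along the Sullivan model $\M_f\colon\M_Y\to\M_X$ of $f$, whose definition
is recalled in Section~\ref{sec:derivations}. For $n\geq2$, the $n$th
homology of this complex is $\pi_n(\map(X,Y;f))\otimes\Q$, by work of
Lupton and Smith \cite{LS1} and of Block and Lazarev \cite{BL}. The case
$n=1$ is harder because the fundamental group need not be abelian, even
rationally. A loop still gives a homology class of derivations, but the
correspondence is not a homomorphism, and a bijection of sets says nothing
about rank. Lupton and Smith settled this case in \cite{LS2}.

\begin{introtheorem}[Lupton--Smith]\label{thm:general}
For any map $f\colon X\to Y$ between connected nilpotent CW complexes of
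finite type, with $X$ finite,
$$\rank\pi_1\big(\map(X,Y;f)\big)=\dim H_1\big(\Der(\M_Y,\M_X;\M_f)\big).$$
\end{introtheorem}

For the component of a constant map, they deduce a formula in terms of the
numbers $b_n(X)=\dim H^n(X;\Q)$ and $\rho_n(Y)=\rank\pi_n(Y)$.

\begin{introtheorem}[Lupton--Smith]\label{thm:null}
With $X$ and $Y$ as above and $N=\dim X$,
$$\rank\pi_1\big(\map(X,Y;0)\big)=\rank\pi_1(Y)+
\sum_{n=2}^{N+1}\rho_n(Y)\,b_{n-1}(X).$$
\end{introtheorem}

Our proof compares two vector spaces, instead of a group and a vector
space. Let $\Lambda W$ be the minimal model of the function space
component. We need no description of it, and use the classical fact that
$\dim W^1$ is the rank of the fundamental group. The evaluation map gives a
map
$$L\colon\Hom(W^1,\Q)\longrightarrow H_1\big(\Der(\M_Y,\M_X;\M_f)\big)$$
that is linear by its definition. We show that $L$ is bijective by applying
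the exponential law to free homotopy classes of maps from wedges of
circles.

\begin{remark}
The proof in \cite{LS2} climbs a principal refinement of the Postnikov
tower of $Y$. At each step it builds a commutative ladder between two long
exact sequences, and it relies on the theorem for $n\geq2$ from \cite{LS1}.
Buijs and Murillo \cite{BM} work instead from the explicit model of the
function space due to Haefliger \cite{Hae} and Brown and Szczarba
\cite{BS}. Berglund \cite{Ber} replaces the function space by the
Maurer--Cartan space of an $L_\infty$-algebra, and computes its homotopy
groups by means of Getzler's horn fillers and an induction along the lower
central series. Hertl \cite{Her} has recently treated relative function
spaces by comparing simplicial and algebraic mapping spaces. The papers
\cite{BM,Ber} also describe brackets or the group law, which we do not
attempt. None of these constructions or results is used below. We assume
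only the textbook facts listed in Section~\ref{sec:models}.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The passage from a map $S^n\times X\to Y$
to a derivation originates with Thom \cite{Th} and is developed in
\cite{LS1}. Lemma~\ref{lem:homotopy} is a form of the standard homotopy
invariance of derivation homology; compare \cite{BL}. Reading off homotopy
groups from the generators of a model of the function space is the approach
of \cite{BM}. Finally, $L$ is given by the same formula as the map $\Psi$
of \cite[Sec.~3]{LS3}. There it is attached to a map from a simple space
into the function space, and is compared with the isomorphism already known
from \cite{LS1}. What we believe to be new is the direct proof that $L$ is
bijective, and with it this route to Theorem~\ref{thm:general}.
\end{remark}

The paper is arranged as follows. Section~\ref{sec:example} gives an
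example that explains the role of wedges. Section~\ref{sec:models} states
the background we assume, and Section~\ref{sec:derivations} proves one
lemma on derivations. The theorems are proved in Section~\ref{sec:proofs},
and Section~\ref{sec:consequences} records a consequence and a computation.

All vector spaces are over $\Q$, and all DG algebras are commutative and
non-negatively graded. We write $Y\to Y_\Q$ for the rationalization of a
nilpotent space and $f_\Q\colon X\to Y_\Q$ for its composite with $f$.
Homotopies of maps of spaces are always free. For a DG algebra $A$ we put
$A[t,dt]=A\otimes\Lambda(t,dt)$ with $|t|=0$, and let
$p_0,p_1\colon A[t,dt]\to A$ be the maps given by $t=0$ and $t=1$. A
homotopy of DG algebra maps into $A$ is a DG algebra map into $A[t,dt]$,
and its ends are its composites with $p_0$ and $p_1$.

\section{An Example}\label{sec:example}

This section is motivation only. Let $X$ be a point and $Y$ the Heisenberg
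nilmanifold, so that $\M_Y=\Lambda(x,y,z)$ with generators of degree $1$
and $dx=dy=0$, $dz=xy$. Let $T$ be a wedge of circles. A DG algebra map
$\M_Y\to H^*(T;\Q)$ is an arbitrary triple $(a,b,c)$ of classes in
$H^1(T;\Q)$. Restricting the triple to each circle gives one vector per
circle in $H_1(\Der(\M_Y,\Q))=\Q^3$. The formulas
$$x\mapsto a+dt,\qquad y\mapsto b,\qquad z\mapsto c+tb$$
define a homotopy from $(a,b,c)$ to $(a,b,c+b)$. It corresponds to
conjugation in the fundamental group.

So the vector attached to a loop is not an invariant of its free homotopy
class. However, the homotopy changes the vectors of all the circles by
\emph{the same} linear automorphism of $\Q^3$, and therefore preserves
their linear independence. Lemma~\ref{lem:homotopy} says that this always
happens. It lets us count dimensions without keeping track of basepoints.

\section{Minimal Models of Nilpotent Spaces}\label{sec:models}

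A \emph{model} of a path-connected space $T$ is a DG algebra $B$ with a
chosen chain of quasi-isomorphisms to the algebra of polynomial forms
$A_{PL}(T)$. A DG algebra map between models \emph{represents} a map $g$ of
spaces if it corresponds to $A_{PL}(g)$ in the homotopy category of DG
algebras. Composites represent composites. If $X$ is a finite complex with
model $A$, then $B\otimes A$ is a model of $T\times X$ by the K\"unneth
theorem, and if $\mu$ represents $\beta$ then $\mu\otimes1$ represents
$\beta\times1_X$.

A \emph{Sullivan algebra} is a DG algebra $\Lambda V$, with $V$ in positive
degrees, such that $V$ has a well-ordered homogeneous basis in which each
$dv$ is a polynomial in the earlier basis elements. It has a unique
augmentation $\eps\colon\Lambda V\to\Q$, and it is \emph{minimal} if $dV$
consists of decomposables. A path-connected space $Z$ has a minimal model
$\M_Z$. The representatives $\M_Z\to B$ of a map $T\to Z$ form exactly one
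homotopy class. For this material see \cite{BG} and
\cite[Secs.~12, 14]{FHT}.

We use three classical theorems. In the first two, $Z$ is a connected
nilpotent space with finite Betti numbers and $\M_Z=\Lambda W$.

\begin{enumerate}
\item[(A)] For every $n\geq1$, the space $W^n$ is finite-dimensional and
$\dim W^n=\rank\pi_n(Z)$ (\cite{Su}, \cite[Secs.~11--12]{BG}).

\item[(B)] If $Z$ is rational and $T$ is any connected CW complex with
model $B$, then taking representatives is a bijection
$[T,Z]\to[\M_Z,B]$ of sets of homotopy classes
(\cite{Su}, \cite[Secs.~8--11]{BG}).

\item[(C)] If $X$ is a finite connected CW complex and $Y$ is a connected
nilpotent CW complex of finite type, then $\map(X,Y;f)$ has the homotopy
type of a nilpotent complex of finite type, and
$\map(X,Y;f)\to\map(X,Y_\Q;f_\Q)$ is a rationalization
(\cite{Mil}, \cite[Ths.~II.2.5, II.3.11]{HMR}).
\end{enumerate}

Statement (B) combines the adjunction between $A_{PL}$ and spatial
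realization with the equivalence between $Z$ and the realization of $\M_Z$.
It does not require $T$ to be nilpotent. Statement (A) for $n=1$ is, for
$Z$ of finite type, just Theorem~\ref{thm:general} with $X$ a point. Both
(A) and (C) are also taken as background in \cite{LS2}.

Fix $n\geq1$. Let $T_k$ be a wedge of $k$ spheres of dimension $n$, and let
$$B_k=H^*(T_k;\Q)=\Q1\oplus\Q u_1\oplus\cdots\oplus\Q u_k,
\qquad |u_i|=n,\quad u_iu_j=0,\quad d=0.$$
Then $B_k$ is a model of $T_k$. Indeed, $T_k$ is the realization of an
$n$-dimensional simplicial set. The forms on this simplicial set vanish
above degree $n$, so any choice of cocycles for the $u_i$ is
multiplicative. The augmentation of $B_k$ represents the inclusion of the
wedge point. When $k=1$ we write $u$ for $u_1$.

\section{Derivations and Wedges of Spheres}\label{sec:derivations}

Let $M=\Lambda V$ be a Sullivan algebra and $\phi\colon M\to A$ a DG
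algebra map. For $m\in\Z$, let $\Der_m(M,A;\phi)$ consist of the linear
maps $\theta\colon M\to A$ that lower degree by $m$ and satisfy
$$\theta(xy)=\theta(x)\phi(y)+(-1)^{m|x|}\phi(x)\theta(y).$$
Such a derivation is determined by its values on $V$, and these may be
chosen freely. The differential is $\delta\theta=d\theta-(-1)^m\theta d$.

Any unital linear map $M\to B_k\otimes A$ of degree zero can be written
uniquely as
\begin{equation}\label{eq:form}
\phi+\sum_iu_i\theta_i\colon\quad
x\longmapsto 1\otimes\phi(x)+\sum_iu_i\otimes\theta_i(x).
\end{equation}
Since $u_iu_j=0$, it is multiplicative exactly when $\phi$ is
multiplicative and each $\theta_i$ is a $\phi$-derivation of degree $n$. It
commutes with $d$ exactly when $\phi$ does and
$(-1)^nd\theta_i=\theta_id$. Thus \emph{the DG algebra maps
$M\to B_k\otimes A$ are the maps \eqref{eq:form} in which $\phi$ is a DG
algebra map and the $\theta_i$ are cycles of $\Der_n(M,A;\phi)$}.

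\begin{lemma}\label{lem:homotopy}
Let $M$ be a Sullivan algebra and $A$ any DG algebra.
\begin{enumerate}
\item[(a)] If $\theta\in\Der_n(M,A;\phi)$ is a boundary, then $\phi+u\theta$
is homotopic to $\phi+u0$.
\item[(b)] If the DG algebra maps $\phi+\sum u_i\theta_i$ and
$\phi'+\sum u_i\theta_i'$ are homotopic, then there is a linear isomorphism
$$H_n\big(\Der(M,A;\phi)\big)\longrightarrow H_n\big(\Der(M,A;\phi')\big)$$
that sends $[\theta_i]$ to $[\theta_i']$ for every $i$.
\end{enumerate}
In particular, taking all $\theta_i$ and $\theta_i'$ to be zero, the
dimension of $H_n(\Der(M,A;\phi))$ depends only on the homotopy class of
$\phi$.
\end{lemma}

\begin{proof}
(a) Let $\theta=\delta\eta$. View $\phi$ as a map into $A[t,dt]$, so that
$t\eta$ is a $\phi$-derivation with values there. Then
$\phi+u\,\delta(t\eta)$ is a homotopy from $\phi+u0$ to $\phi+u\theta$.

(b) A homotopy is a DG algebra map $M\to B_k\otimes A[t,dt]$. It therefore
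has the form $\Phi+\sum u_i\Theta_i$, where the $\Theta_i$ are cycles in
$D=\Der(M,A[t,dt];\Phi)$. Composition with $p_0$ and $p_1$ gives surjective
chain maps
$$\Der(M,A;\phi)\longleftarrow D\longrightarrow\Der(M,A;\phi'),$$
which send $\Theta_i$ to $\theta_i$ and to $\theta_i'$. It suffices to show
that their kernels are acyclic.

The kernel of the $j$th map consists of the derivations with values in the
acyclic ideal $I=\ker p_j$. Given such a cycle $\Theta$, of degree $m$, we
define $\Xi$ with values in $I$ and $\delta\Xi=\Theta$, one generator at a
time. If this has been done on the generators preceding $v$, then
$z=\Theta(v)-(-1)^m\Xi(dv)$ is defined and lies in $I$, and
$$dz=(-1)^m(\Theta-\delta\Xi)(dv)=0.$$
Choose $\Xi(v)\in I$ with $d\,\Xi(v)=z$. Then $\delta\Xi(v)=\Theta(v)$.
\end{proof}

We shall also apply this with $M=\Lambda W$ minimal and $A=\Q$. An
$\eps$-derivation $\Lambda W\to\Q$ vanishes on decomposables. Hence
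$\Der_n(\Lambda W,\Q;\eps)=\Hom(W^n,\Q)$ and $\delta=0$. So the DG algebra
maps $\Lambda W\to B_k$ are the maps $\eps+\sum u_i\lambda_i$ with
arbitrary $\lambda_i\in\Hom(W^n,\Q)$.

\section{Proof of the Main Results}\label{sec:proofs}

Let $X$ be a finite connected CW complex with model $A$, let $Y$ be a
connected nilpotent CW complex of finite type, and let $f\colon X\to Y$. We
use $\M_Y$ as the minimal model of $Y_\Q$ as well. Put
$$F=\map(X,Y_\Q;f_\Q),\qquad \M_F=\Lambda W.$$
By (C), $F$ is a rational nilpotent space with finite Betti numbers, and it
has the same minimal model as $\map(X,Y;f)$. So (B) applies to both $F$ and
$Y_\Q$, and (A) gives
\begin{equation}\label{eq:rank}
\dim W^n=\rank\pi_n\big(\map(X,Y;f)\big)<\infty\qquad(n\geq1).
\end{equation}

Let $\omega\colon F\times X\to Y_\Q$ be the evaluation map, and choose a
representative
$$e\colon\M_Y\longrightarrow\Lambda W\otimes A.$$
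The restriction of $\omega$ to $\{f_\Q\}\times X$ is $f_\Q$, so
$\phi=(\eps\otimes1)e$ represents $f_\Q$. For $\lambda\in\Hom(W^n,\Q)$,
regarded as an $\eps$-derivation of $\Lambda W$, put
$$\theta_\lambda=(\lambda\otimes1)e\colon\M_Y\longrightarrow A.$$
The adjoint of a map $\beta\colon T_k\to F$ is
$\omega\circ(\beta\times1_X)$. If $\mu$ represents $\beta$, the adjoint is
therefore represented by $(\mu\otimes1)e$. Explicitly:
\begin{equation}\label{eq:adjoint}
\begin{gathered}
\text{if $\eps+\textstyle\sum u_i\lambda_i$ represents $\beta$,}\\
\text{then $\phi+\textstyle\sum u_i\theta_{\lambda_i}$ represents the
adjoint of $\beta$.}
\end{gathered}
\end{equation}
Since $\phi+u\theta_\lambda=((\eps+u\lambda)\otimes1)e$ is a DG algebra
map, $\theta_\lambda$ is a cycle of $\Der_n(\M_Y,A;\phi)$. It depends
linearly on $\lambda$.

\begin{theorem}\label{thm:L}
For every $n\geq1$, the linear map
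$$L\colon\Hom(W^n,\Q)\longrightarrow H_n\big(\Der(\M_Y,A;\phi)\big),
\qquad L(\lambda)=[\theta_\lambda],$$
is an isomorphism.
\end{theorem}

\begin{proof}
\emph{Injectivity.} Suppose that $L(\lambda)=0$. By (B), $\eps+u\lambda$
represents some map $\beta\colon S^n\to F$, while $\eps+u0$ represents the
constant map $c$ at $f_\Q$. By \eqref{eq:adjoint}, their adjoints are
represented by $\phi+u\theta_\lambda$ and $\phi+u0$. These are homotopic by
Lemma~\ref{lem:homotopy}(a). By (B) the adjoints $S^n\times X\to Y_\Q$ are
homotopic, and so $\beta\simeq c$. Hence
$\eps+u\lambda\simeq\eps+u0$. Lemma~\ref{lem:homotopy}(b), applied to
$\Lambda W$ and $\Q$, now gives $\lambda=0$.

\emph{Surjectivity.} Let $\theta_1,\dots,\theta_k$ be cycles of
$\Der_n(\M_Y,A;\phi)$ whose homology classes are linearly independent. By
(B), $\phi+\sum u_i\theta_i$ represents some map
$g\colon T_k\times X\to Y_\Q$. The restriction of $g$ to $\{*\}\times X$ is
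represented by $\phi$, and so is homotopic to $f_\Q$. As $T_k$ is
connected, $g$ is the adjoint of a map $\beta\colon T_k\to F$. Let
$\eps+\sum u_i\lambda_i$ represent $\beta$. By \eqref{eq:adjoint}, we have
two representatives of $g$, so
$$\phi+\sum u_i\theta_i\ \simeq\ \phi+\sum u_i\theta_{\lambda_i}.$$
By Lemma~\ref{lem:homotopy}(b), the classes
$L(\lambda_1),\dots,L(\lambda_k)$ are linearly independent. Thus whenever
the target of $L$ contains $k$ independent vectors, so does its image. The
image is finite-dimensional by \eqref{eq:rank}, so it is the whole target.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $A=\M_X$ and $n=1$. Both $\phi$ and $\M_f$ represent $f_\Q$, so they
are homotopic. By \eqref{eq:rank}, Theorem~\ref{thm:L} and
Lemma~\ref{lem:homotopy}, in turn,
\begin{align*}
\rank\pi_1\big(\map(X,Y;f)\big)&=\dim W^1\\
&=\dim H_1\big(\Der(\M_Y,\M_X;\phi)\big)\\
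&=\dim H_1\big(\Der(\M_Y,\M_X;\M_f)\big).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
Write $\M_Y=\Lambda V$. A constant map is represented by the map that is
zero on $V$. Derivations along it vanish on decomposables, so the
derivation complex is $\Hom(V,\M_X)$ with $\delta\theta=d\theta$. Its first
homology is $\prod_{n\geq1}\Hom(V^n,H^{n-1}(X;\Q))$. Now apply
Theorem~\ref{thm:general}, together with (A) for $Y$.
\end{proof}

\section{Consequences and Examples}\label{sec:consequences}

Section~\ref{sec:proofs} used neither the nilpotence of $X$ nor the
minimality of its model, and Theorem~\ref{thm:L} holds for all $n$. The
proof of Theorem~\ref{thm:general} therefore gives the following known
extension (compare \cite{BL,LS1,Ber}).

\begin{corollary}\label{cor:all}
Let $X$ be a finite connected CW complex with model $A$, and let $Y$ be a
connected nilpotent CW complex of finite type. If $\phi\colon\M_Y\to A$
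represents $f\colon X\to Y$, then for all $n\geq1$,
$$\rank\pi_n\big(\map(X,Y;f)\big)=\dim H_n\big(\Der(\M_Y,A;\phi)\big).$$
\end{corollary}

\begin{example}
Let $X$ be a closed oriented surface of genus $g$, and let
$f\colon X\to S^2$ have degree $m$. Since $X$ is formal, we may take
$A=H^*(X;\Q)$. Let $\sigma\in A^2$ be the orientation class. We have
$\M_{S^2}=\Lambda(x,y)$ with $|x|=2$ and $dy=x^2$, and $f$ is represented
by $\phi(x)=m\sigma$, $\phi(y)=0$. A derivation of degree $1$ is a pair
$(\theta(x),\theta(y))\in A^1\oplus A^2$, and it is a cycle because
$A^3=0$. The boundary of a derivation $\eta$ of degree $2$ is the pair
$(0,-2m\,\eta(x)\sigma)$, where $\eta(x)\in\Q$ is arbitrary. So
$\pi_1(\map(X,S^2;f))$ has rank $2g$ if $m\neq0$, and rank $2g+1$ if $m=0$.
This agrees with Hansen's description \cite{Han} of this group as an
extension of $\Z^{2g}$ by $\Z/2m\Z$.
\end{example}

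\end{document}
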